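# A short proof of the Abbatiello–Feireisl theorem on discrete solutions of the Euler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbatiello and Feireisl proved that, for a dense set of initial densities and entropies and a suitable initial momentum, the Euler system of gas dynamics has a continuum of admissible weak solutions, ordered by total entropy, each taking only finitely many values. Their proof rests on the finite-state convex integration theorem of Luo, Xie and Xin. We give a short proof that uses only calculus and the completeness of $L^2$. Its one iteration repeatedly exchanges probability between two members of a fixed finite set of velocities.

## 1. Introduction

### 1.1. The theorem

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded domain, and let $0<T\le\infty$. The unknowns are the density $\varrho$, the momentum $m=\varrho u$ and the entropy $s$. The gas is polytropic with exponent $\gamma>1$, pressure $p=p(\varrho,s)>0$ and total energy
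$$E=\tfrac12\varrho|u|^2+\frac{p}{\gamma-1}.$$
By Gibbs' relation, $p(\varrho,\cdot)$ is continuous and strictly increasing.

We use the notion of solution of [1, Definition 2.1]. Test functions are restrictions of functions in $C^1_c((-\infty,T)\times\mathbb R^d)$. A bounded triple $(\varrho,m,s)$ with $\operatorname{ess\,inf}\varrho>0$ is an *admissible weak solution* with data $(\varrho_0,m_0,s_0)$ if it satisfies (1) and (2) below.

The mass, energy and entropy balances are
$$
\int_0^T\!\!\int_\Omega\big(\beta\,\partial_t\varphi+F\,u\cdot\nabla\varphi\big)+\int_\Omega\beta_0\,\varphi(0,\cdot)\ 
\begin{cases}
=0&\text{for }\beta=F=\varrho,\\
=0&\text{for }\beta=E,\ F=E+p,\\
\le0&\text{for }\beta=F=\varrho s,\ \varphi\ge0,
\end{cases}
\tag{1}
$$
where $\beta_0$ is $\beta$ evaluated at the data. The momentum balance is
$$
\int_0^T\!\!\int_\Omega\big(m\cdot\partial_t\psi+(\varrho u\otimes u+pI):\nabla\psi\big)+\int_\Omega m_0\cdot\psi(0,\cdot)=0
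\tag{2}
$$
for test fields with $\psi\cdot n=0$ on $\partial\Omega$. This boundary condition is understood through Green's formula [1, Remark 2.2]. We use only its consequence $\int_\Omega\operatorname{div}\psi\,dx=0$.

A *step function* is a function that is constant on each of finitely many disjoint open sets, called *cells*, whose union is $\Omega$ up to a null set. Cells need not be connected or regular. For any open interval $J$ and $1\le q<\infty$, the $J$-valued step functions are dense in $L^q(\Omega;J)$; cells cut out by fine cubic grids already suffice.

**Theorem 1.** *Let $\varrho_0>0$ and $s_0$ be step functions with $L$ common cells. Let $\Lambda>\frac d2\max p(\varrho_0,s_0)$ and $0<\tau<T$. There are $m_0\in L^\infty(\Omega;\mathbb R^d)$ with*
$$\frac{|m_0|^2}{2\varrho_0}=\Lambda-\frac d2\,p(\varrho_0,s_0)$$
*and admissible weak solutions $(\varrho^\lambda,m^\lambda,s^\lambda)_{\lambda\ge0}$, all with data $(\varrho_0,m_0,s_0)$, such that:*

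*(a) outside a null subset of $(0,T)\times\Omega$, each solution takes at most $4d^2L$ values;*

*(b) the total entropy $\int_\Omega\varrho^\lambda s^\lambda(t,x)\,dx$ is independent of $\lambda$ for $t<\tau$ and strictly increasing in $\lambda$ for $t>\tau$.*

Since step functions are dense, this contains the main theorem of Abbatiello and Feireisl [1, Theorem 2.3], which is stated for $d=2,3$ and $1<\gamma\le5/3$. Their companion results on prescribed initial energy and terminal entropy are derived in Section 5.

### 1.2. Previous work

Convex integration for the Euler equations is due to De Lellis and Székelyhidi [3, 4]. Feireisl, Klingenberg, Kreml and Markfelder [6] reduced the full system with piecewise constant density and temperature to an incompressible problem in each cell. Chiodaroli, Feireisl, Kreml and Markfelder [2] used this reduction to prescribe the total entropy as a function of time.

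Solutions with finitely many states were constructed for the isentropic system by Luo, Xie and Xin [7], who also allow source terms. They start from the convex hull computed in [4] and select the states by Carathéodory's theorem and a general position argument. They then iterate localized plane waves inside the convex hull of those states.

The proof in [1] quotes this construction ([7, Lemma 3 and Proposition 1]), inserts it into the reduction of [6], and shifts time to obtain the initial momentum. I know of no other proof of the theorem. Demmel and Wiedemann [5] recently gave a short self-contained scheme for the incompressible equations. It controls the total energy rather than the pointwise values of the velocity, so it does not give finitely many states.

### 1.3. What is new

The contribution is the proof, in particular a direct replacement for the whole input from [7]. We fix an explicit finite set $A$ of velocities and take as unknown a probability vector $f=(f_a)_{a\in A}$ depending on $(t,x)$. Up to an error $O(1/N)$, one step of the iteration is
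$$f\ \longmapsto\ f+\chi\,f_af_b\cos(N\theta)\,(\delta_a-\delta_b),$$
where $\chi$ is a cutoff, $\theta$ is a linear phase, and $(\delta_a)$ is the standard basis of $\mathbb R^A$. This is still convex integration, but most of its usual apparatus is no longer needed.

* **No convex geometry.** The only inequalities to preserve are $f_a>0$, and they persist because $f_af_b<\min(f_a,f_b)$.
* **No covering or freezing of coefficients.** The amplitude is a smooth function of $f$ and the direction is constant. Each step is therefore a single wave on the whole domain.
* **No Baire category or mollification.** The increments are almost orthogonal and have bounded partial sums, so their series converges. In the limit all products $f_af_b$ with $a\ne b$ vanish.
* **No time shift or weak continuity argument.** Our $L^2$ norm includes the slice $t=0$, so the same iteration produces the initial momentum.

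Several ideas are borrowed, although no result is. The potential in Lemma 2 is a variant of the one in [4], and the reduction in Section 4 follows [6, 1]. Viewing a subsolution as the moments of a probability measure is familiar from measure-valued solutions, as in [10]. The amplitude $f_af_b$ is a many-state version of the amplitude $1-u^2$ in the model problem $|u|=1$; see [9]. Obtaining strong convergence from rapidly increasing frequencies is a standard principle [8, 3, 9].

## 2. Exchanging two velocities

Let $A$ consist of the $2d^2$ unit vectors
$$\pm e_i,\qquad (\pm e_i\pm e_j)/\sqrt2\quad(i<j).$$
For $f\in\mathbb R^A$ define the moments
$$V(f)=\sum_a f_a\,a,\qquad S(f)=\sum_a f_a\,a\otimes a,\qquad Mf=(V(f),S(f)).$$
Note that $\operatorname{tr}S(f)=\sum_af_a$. We need two properties.

**(A1)** *The linear map $M:\mathbb R^A\to\mathbb R^d\times\mathrm{Sym}_d$ is onto.* Indeed, $M(\delta_a-\delta_{-a})=(2a,0)$ and $M(\delta_a+\delta_{-a})=(0,2a\otimes a)$. The vectors $a$ span $\mathbb R^d$, and the matrices $a\otimes a$ span the space $\mathrm{Sym}_d$ of symmetric matrices.

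**(A2)** *The uniform probability vector $\mu$ satisfies $M\mu=(0,I/d)$.* This holds because $A$ is invariant under permutations and sign changes of the coordinates, and $\operatorname{tr}S(\mu)=1$.

Call $g\in C_c^\infty(\mathbb R^{1+d};\mathbb R^A)$ *balanced* if
$$\sum_ag_a=0,\qquad \operatorname{div}V(g)=0,\qquad \partial_tV(g)+\operatorname{div}S(g)=0 .$$
These conditions are linear in $g$. Throughout, $\nabla$, $\operatorname{div}$ and $\Delta$ act in $x$.

**Lemma 2.** *Let $a\neq b$ in $A$ and $h\in C_c^\infty(\mathbb R^{1+d})$. There are a phase $\theta=\xi\cdot x-\sigma t$ with $|\xi|=1$ and balanced fields $g^{(N)}$, supported in $\operatorname{supp}h$, such that*
$$g^{(N)}=h\cos(N\theta)\,(\delta_a-\delta_b)+O(1/N)\quad\text{uniformly as }N\to\infty .$$

*Proof.* Put $c=a-b$. Since $a+b\perp c$, we can write $a+b=2\sigma\xi$ with a unit vector $\xi\perp c$. (If $a+b=0$, take $\sigma=0$ and any unit $\xi\perp c$.) Then
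$$M(\delta_a-\delta_b)=\big(c,\ \sigma(c\otimes\xi+\xi\otimes c)\big).\tag{3}$$
This vector is nonzero. Complete it to a basis of $\mathbb R^d\times\mathrm{Sym}_d$ and choose preimages using (A1). This gives a linear right inverse $R$ of $M$ with $RM(\delta_a-\delta_b)=\delta_a-\delta_b$.

Define
$$\phi=-N^{-3}h\sin(N\theta),\qquad w=(\xi\cdot\nabla\phi)\,c-(c\cdot\nabla\phi)\,\xi,$$
$$v=\Delta w,\qquad U=-\partial_t(\nabla w+\nabla w^{T}),\qquad g^{(N)}=R(v,U).$$
We have $\operatorname{div}w=0$. Hence $\operatorname{tr}U=0$, $\operatorname{div}v=0$ and $\operatorname{div}U=-\partial_t\Delta w=-\partial_tv$. Since $Mg^{(N)}=(v,U)$, the field $g^{(N)}$ is balanced.

The entries of $v$ and $U$ are linear combinations of third derivatives of $\phi$. Every term in which a derivative falls on $h$ is $O(1/N)$. Using $|\xi|=1$ and $c\cdot\xi=0$ in the remaining terms, we get
$$(v,U)=h\cos(N\theta)\,\big(c,\ \sigma(c\otimes\xi+\xi\otimes c)\big)+O(1/N).$$
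Apply $R$ and use (3). ∎

## 3. A flow with finitely many velocities

**Lemma 3.** *Let $G\subset\mathbb R^d$ be nonempty, bounded and open. Let $0\le t'<t''\le\infty$ and $r>0$. There are measurable maps $u:(t',t'')\times G\to rA$ and $u_0:G\to\mathbb R^d$, with $u_0\in rA$ if $t'=0$ and $u_0=0$ if $t'>0$, such that*
$$\int_{t'}^{t''}\!\!\int_Gu\cdot\nabla\varphi=0,\tag{4}$$
$$\int_{t'}^{t''}\!\!\int_G\Big(u\cdot\partial_t\psi+\Big(u\otimes u-\frac{r^2}{d}I\Big):\nabla\psi\Big)+\int_Gu_0\cdot\psi(0,\cdot)=0\tag{5}$$
*for all $\varphi\in C_c^1(\mathbb R^{1+d})$ and $\psi\in C_c^1(\mathbb R^{1+d};\mathbb R^d)$.*

The test functions need not vanish on the boundary of the cylinder.

*Proof.* By the scaling $u(t,x)\mapsto r\,u(rt,x)$, $u_0\mapsto ru_0$, we may assume $r=1$.

Let $Q=(t',t'')\times G$ if $t'>0$, and $Q=(-1,t'')\times G$ if $t'=0$. Define a finite measure $\nu$ on $Q$ by
$$\int H\,d\nu=\int_Q H\,e^{-t}\,dx\,dt+\int_{\{x\,:\,(0,x)\in Q\}}H(0,x)\,dx .$$
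Norms and inner products below are those of $L^2(\nu)$. For a phase $\theta$ as in Lemma 2, one integration by parts in the spatial direction $\xi$ gives
$$\int H\cos(N\theta)\,d\nu\to0\quad\text{as }N\to\infty,\qquad H\in C_c^\infty(Q).\tag{6}$$

*Step 1: the iteration.* We construct balanced fields $g^0,g^1,\dots\in C_c^\infty(Q;\mathbb R^A)$ such that all components of
$$f^k=\mu+g^0+\dots+g^{k-1}$$
are positive everywhere. These components automatically sum to $1$. We start from $f^0=\mu$.

Given $f^k$, put
$$\varepsilon_k=\max_{a\ne b}\|f^k_af^k_b\|>0$$
and fix a pair $a,b$ attaining the maximum. Choose $\chi\in C_c^\infty(Q;[0,1])$ so that $h=\chi f_a^kf_b^k$ satisfies $\|h\|>\varepsilon_k/2$. Let $g^{(N)}$ be given by Lemma 2.

We have $0\le h<\min(f_a^k,f_b^k)$. Hence, on the compact set $\operatorname{supp}h$, all components of $f^k+h\cos(N\theta)(\delta_a-\delta_b)$ have a positive lower bound independent of $N$. So $f^k+g^{(N)}$ has positive components for large $N$. Moreover, (6) gives
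$$\|g^{(N)}\|^2=\int h^2\big(1+\cos(2N\theta)\big)\,d\nu+O(1/N)\to\|h\|^2,$$
and $\langle g^j,g^{(N)}\rangle\to0$ for each $j<k$. We take $g^k=g^{(N)}$ with $N$ so large that $f^{k+1}$ has positive components and
$$\|g^k\|\ge\varepsilon_k/2,\qquad\sum_{j<k}|\langle g^j,g^k\rangle|\le2^{-k}.\tag{7}$$

*Step 2: convergence.* Expanding the square and using (7), we get for $l<n$
$$\Big|\,\|f^n-f^l\|^2-\sum_{k=l}^{n-1}\|g^k\|^2\Big|\le2^{1-l}.\tag{8}$$
The $f^n$ are probability vectors and $\nu$ is finite, so they are bounded in $L^2(\nu)$. Taking $l=0$ in (8) gives $\sum_k\|g^k\|^2<\infty$. Then (8) shows that $(f^k)$ is a Cauchy sequence, and (7) shows that $\varepsilon_k\to0$.

Let $f$ be the limit. As the components lie in $[0,1]$, we also have $f_a^kf_b^k\to f_af_b$ in $L^2(\nu)$. Thus, $\nu$-almost everywhere, $f$ is a probability vector with $f_af_b=0$ for all $a\ne b$. In other words, $f=\delta_{u(t,x)}$ for a measurable map $u:Q\to A$. By (A2),
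$$M(f-\mu)=\big(u,\ u\otimes u-I/d\big)\qquad\nu\text{-a.e.}\tag{9}$$
If $t'=0$, this holds in particular at $(0,x)$ for almost every $x\in G$, and we put $u_0=u(0,\cdot)$.

*Step 3: the equations.* Each $g=f^k-\mu$ is balanced and compactly supported in $Q$. Integration by parts over $\{t>0\}$ gives
$$\int_{t'}^{t''}\!\!\int_GV(g)\cdot\nabla\varphi=0,$$
$$\int_{t'}^{t''}\!\!\int_G\big(V(g)\cdot\partial_t\psi+S(g):\nabla\psi\big)+\int_GV(g(0,\cdot))\cdot\psi(0,\cdot)=0,$$
where the last term is absent if $t'>0$. The test functions have compact support, so the left sides are continuous linear functionals of $g\in L^2(\nu)$. Letting $k\to\infty$ and using (9) yields (4) and (5). ∎

## 4. Proof of Theorem 1

We glue the flows of Lemma 3. Theorem 1 needs only two time intervals, but we allow more for use in Section 5. Let $0=t_0<t_1<\cdots$ be a finite sequence ending at $T$ or an infinite sequence tending to $T$. The index $j$ labels the intervals $(t_j,t_{j+1})$.

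**Lemma 4.** *Let $\varrho_0>0$, $\kappa_j>0$ and $s_0\le s_1\le\cdots$ be step functions, with the $s_j$ uniformly bounded. Put $p_j=p(\varrho_0,s_j)$ and assume that*

*(i) $\Lambda_j:=\kappa_j+\frac d2p_j$ does not depend on $x$;*

*(ii) $\kappa_j+\frac{1}{\gamma-1}p_j$ does not depend on $j$.*

*Then there is an admissible weak solution with*
$$\varrho=\varrho_0,\qquad s=s_j,\qquad m\in\sqrt{2\varrho_0\kappa_j}\;A\qquad\text{a.e. in }(t_j,t_{j+1})\times\Omega .$$
*Its data are $(\varrho_0,m_0,s_0)$, where $|m_0|^2=2\varrho_0\kappa_0$ and $m_0$ depends only on $\varrho_0,s_0,\kappa_0,t_1$.*

*Proof.* By (i), $\kappa_j$ is constant on each common cell $G$ of $\varrho_0$ and $s_j$. On the cylinder $(t_j,t_{j+1})\times G$, take $u$ from Lemma 3 with $r^2=2\kappa_j/\varrho_0$. The cylinders with $j=0$ also provide $u_0$, and we fix the choices on them independently of the later ones. Put $m=\varrho_0u$ and $m_0=\varrho_0u_0$.

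The kinetic energy is $\kappa_j$ on the $j$-th interval, and that of the data is $\kappa_0$. By (ii), $E$ is independent of time and equals the energy of the data. In particular $m$ is bounded.

The support of a test function meets only finitely many cylinders. In each case of (1), $F$ is constant on every cylinder, so the term $F\,u\cdot\nabla\varphi$ integrates to zero by (4). Writing $\beta_j$ for the value of $\beta$ on the $j$-th interval, we find that the left side of (1) equals
$$-\sum_{j\ge1}\int_\Omega(\beta_j-\beta_{j-1})\,\varphi(t_j,\cdot).$$
This is zero for $\beta=\varrho$ and $\beta=E$. It is nonpositive for $\beta=\varrho s$ and $\varphi\ge0$.

Finally, on each cylinder,
$$\varrho u\otimes u+pI=\varrho_0\Big(u\otimes u-\frac{r^2}{d}I\Big)+\frac2d\Lambda_jI .$$
Multiply (5) by the constant value of $\varrho_0$ and sum over the cylinders. This gives (2), because $\Lambda_j$ is constant in $x$ and $\int_\Omega\operatorname{div}\psi\,dx=0$. ∎

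**Proof of Theorem 1.** Take $t_1=\tau$ and $t_2=T$. Put $p_0=p(\varrho_0,s_0)$ and $\kappa_0=\Lambda-\frac d2p_0>0$. There are finitely many cells, so we can fix $\eta>0$ so small that, on each cell, $\eta<(\gamma-1)\kappa_0$ and $p_0+\eta$ lies in the range of $p(\varrho_0,\cdot)$.

For $\lambda\ge0$ define step functions $s_1,\kappa_1$ by
$$p(\varrho_0,s_1)=p_0+\frac{\eta\lambda}{1+\lambda},\qquad\kappa_1=\kappa_0-\frac1{\gamma-1}\,\frac{\eta\lambda}{1+\lambda}.$$
Then $s_1\ge s_0$ and $\kappa_1>0$, and (i) and (ii) hold. Lemma 4 gives a solution for each $\lambda$, with $m_0$ independent of $\lambda$.

There are $2L$ cylinders with at most $2d^2$ states in each, which proves (a). The density is always $\varrho_0$. The entropy is $s_0$ before time $\tau$ and $s_1$ afterwards, and $s_1$ is strictly increasing in $\lambda$ on every cell. This proves (b). ∎

## 5. The companion results

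**Terminal entropy.** For $d=3$, the following statement contains [1, Theorem 2.9].

**Theorem 5.** *Let $\gamma=1+2/d$, and let $\varrho_0,s_0,\Lambda$ and $m_0$ be as in Theorem 1 and its proof. Let $\tilde s$ be bounded and almost everywhere continuous, with $s_0\le\tilde s$ and $\frac d2p(\varrho_0,\tilde s)<\Lambda$ throughout the cells. Then there is an admissible weak solution with data $(\varrho_0,m_0,s_0)$ such that*
$$s(t,\cdot)\to\tilde s\quad\text{in }L^q(\Omega)\text{ as }t\to T,\qquad1\le q<\infty .$$
*It takes finitely many values on $(0,T')\times\Omega$ for every $T'<T$. If $\tilde s$ has finite range, this also holds for $T'=T$.*

*Proof.* Take $t_1=\tau$ and $t_j\uparrow T$. For $j\ge1$, intersect the original cells with the open dyadic cubes of side $2^{-j}$. On each nonempty intersection, let $s_j$ be the infimum of $\tilde s$ over that set. Almost everywhere we have $s_0\le s_1\le\dots\le\tilde s$ and, by continuity, $s_j\to\tilde s$. Dominated convergence gives convergence in $L^q$.

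Put $\kappa_j=\Lambda-\frac d2p(\varrho_0,s_j)>0$. Since $\frac1{\gamma-1}=\frac d2$, both (i) and (ii) hold. Lemma 4 gives the solution, with the same $m_0$ as before. Only finitely many cylinders meet $\{t<T'\}$ when $T'<T$.

If $\tilde s$ has finite range, all $s_j$ with $j\ge1$ take values in that range. So $(\varrho,s)$ takes finitely many values, and each of them allows at most $2d^2$ values of $m$. ∎

**Prescribed initial energy.** As in [1], we now solve for the initial entropy in terms of the pressure. This uses that $p(\varrho,\cdot)$ maps onto $(0,\infty)$, as it does for the ideal gas.

* Given step functions $\varrho_0,\kappa_0>0$, take $\Lambda>\max\kappa_0$ and define $s_0$ by $\frac d2p(\varrho_0,s_0)=\Lambda-\kappa_0$. The solutions of Theorem 1 then have initial kinetic energy $\kappa_0$. This gives [1, Theorem 2.6].

* Let $\gamma<1+2/d$ and $\Lambda>0$. Given step functions $\varrho_0>0$ and $E_0$ with $\Lambda<E_0<\frac{2\Lambda}{d(\gamma-1)}$, define $s_0$ by
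$$\Big(\frac1{\gamma-1}-\frac d2\Big)p(\varrho_0,s_0)=E_0-\Lambda .$$
Then $\frac d2p(\varrho_0,s_0)<\Lambda$, and the solutions of Theorem 1 have initial total energy $E_0$. This gives [1, Corollary 2.7].

**Remark (fewer states).** The theorems of [1] require only finitely many states, but the construction there uses $d(d+3)/2$ velocities per cylinder. Our proof works for any finite set of unit vectors satisfying (A1) and (A2), and explicit sets recover that count for $d=2,3$. By duality, (A1) says that no nonzero function $a\mapsto c\cdot a+a\cdot Ba$, with $B$ symmetric, vanishes on $A$.

For $d=2$, take a regular pentagon. It satisfies (A2) by symmetry. It satisfies (A1) because a nonzero trigonometric polynomial of degree at most two has at most four zeros on the circle.

For $d=3$, write $a=(\zeta,z)\in\mathbb C\times\mathbb R$. Take the three points $(2^{-1/2},\pm2^{-1/2})$ and $(-1,0)$, together with their rotations by $\pm2\pi/3$ about the $z$-axis. The averages of $\zeta,z,z\zeta,\zeta^2$ vanish and that of $z^2$ is $1/3$, which gives (A2). For (A1), split the complexified space of the above functions on the sphere into eigenspaces of the rotation. Their bases are $(1,z,z^2)$, $(\zeta,z\zeta,\bar\zeta^2)$ and the conjugate of the latter. The functions vanishing on $A$ form an invariant subspace, so it suffices to check each eigenspace separately. Each of the three bases has nonzero determinant at the three listed points.
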